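# Exponential ergodicity of singular McKean–Vlasov SDEs at the critical exponent, without log-Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved exponential ergodicity for McKean–Vlasov SDEs whose interaction is small in a localized $L^k$ norm with $k>d$. We find the exact range of exponents. Ergodicity from arbitrary initial laws holds for $k\ge d$, and also for kernels of size $1/|x|$. It can fail for every $k<d$, where we recover it under a scale-critical condition on the initial law. The convergence holds in every $\mathbb W_q$, $1<q<\infty$, and in relative entropy. We allow multiplicative noise and non-convolution interactions, and we assume only a Lyapunov condition on the confinement. The equilibrium satisfies Talagrand's inequality but need not satisfy a log-Sobolev inequality. This answers a question of Huang and Wang in the negative.

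## 1. Introduction

We study
$$dX_t=\{b(X_t)+F(X_t,\mu_t)\}\,dt+\sigma(X_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(X_t),\quad \mu_0=\mu, \tag{1.1}$$
on $\mathbb R^d$. Let $\mathcal P$ be the set of probability measures, $\mathcal P_q$ those with finite $q$-th moment, $\mathbb W_q$ the Wasserstein distance and $\mathrm{Ent}$ the relative entropy. Put $\|f\|_{\tilde L^k}=\sup_x\|1_{B(x,1)}f\|_{L^k}$, and let $\|\cdot\|_{k*}$ be the dual norm on measures.

### 1.1 Previous results

Huang and Wang [HW, Theorem 2.1] assume dissipativity at long distance:
$$\langle b(x)-b(y),x-y\rangle\le -K_2|x-y|^2\quad\text{for }|x-y|\ge R,\text{ with some }K_2,R>0. \tag{D}$$
They also assume that $F$ is Lipschitz in $\|\cdot\|_{k*}$ with a small constant, for some $k>d$. They prove that the invariant measure is unique and attracts exponentially in $\mathbb W_1$ and $\|\cdot\|_{k*}$. This covers kernels of size $|x|^{-\beta}$ with $\beta<1$. The proof needs $t^{-1/2-d/(2k)}$ to be integrable at $0$.

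Their Theorem 3.1 adds convergence in $\mathbb W_2$ and entropy under three more restrictions:

- $F$ is a convolution;
- $\nabla\sigma$ is bounded and Hölder continuous;
- $\sigma$ is constant, or the equation is dissipative at all distances.

Their Remark 3.2 asks whether the invariant measure satisfies a log-Sobolev inequality for non-constant $\sigma$. They note that this is open even for $F=0$.

Among later works, Hua, Wang and Xie [HWX] give a general perturbation criterion in distances such as weighted variation and $\mathbb W_1$. Cazacu, Richard and Tomašević [CRT] prove uniform propagation of chaos for $k>d$, with additive noise and a contractive drift. Huang, Ren and Wang [HRW1, HRW2] treat well-posedness and finite-time estimates for more singular kernels.

The long-time results we know of at or beyond the singularity $1/|x|$ use additive noise and a divergence-free or gradient structure, and in return often need no smallness; see [GW, MRW, CRS]. For log-Sobolev inequalities and $\mathbb W_q$ contraction without global dissipativity, see [MW, HKR, HKMR, Mo].

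### 1.2 Assumptions

**(A)** For some $p>d\vee2$, $\|\sigma\|_\infty+\|\sigma^{-1}\|_\infty+\|\nabla\sigma\|_{\tilde L^p}<\infty$. The drift $b$ is Lipschitz, and $\langle b(x),x\rangle\le K_0-K|x|^2$ with $K>0$.

For $d\ge2$ this is weaker than the assumption of [HW]. For $d=1$ we need $p>2$, whereas [HW] states $p>1$.

Fix $\beta\in[0,d]$ and a translation-invariant family $\mathcal H$ of nonnegative Borel functions with
$$\int_{B(x,r)}h\le K_1r^{d-\beta}\qquad(h\in\mathcal H,\ x\in\mathbb R^d,\ 0<r\le1).$$
For a signed measure $m$ put $\|m\|_*=\sup_{h\in\mathcal H}|m|(h)$. Let $\mathcal P_*$ be the set of absolutely continuous $\mu\in\mathcal P$ with $\|\mu\|_*<\infty$.

**(B$_\beta$)** The map $F:\mathbb R^d\times\mathcal P_*\to\mathbb R^d$ is measurable, and
$$\|F(\cdot,\mu)\|_\infty\le\eta\|\mu\|_*,\qquad \|F(\cdot,\mu)-F(\cdot,\nu)\|_\infty\le\eta\|\mu-\nu\|_*.$$

There are two main examples.

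1. Take $\mathcal H=\{h\ge0:\|h\|_{\tilde L^k}\le1\}$ and $\beta=d/k$. This is assumption (B) of [HW], now for any $k\in[1,\infty]$.
2. Take $F(x,\mu)=\int\Gamma(x,y)\mu(dy)$ with $|\Gamma(x,y)|\le\eta(1\wedge|x-y|)^{-\beta}$ and $\beta<d$. Here $\mathcal H$ consists of the translates of $(1\wedge|\cdot|)^{-\beta}$. The case $\beta=1$ includes the planar Biot–Savart and Keller–Segel kernels.

A *solution* of (1.1) is a weak solution such that $\mu_t\in\mathcal P_*$ for $t>0$ and $\|\mu_t\|_*$ is locally bounded on $(0,\infty)$. Uniqueness means uniqueness in law. An *invariant measure* is the marginal of a solution whose marginals are constant in time.

For a time-dependent vector field $Z$ put
$$\|Z\|_\sharp=\sup_{t>0}(1\wedge t)^{1/2}\|Z_t\|_\infty.$$
We call a solution, or an invariant measure, *tame* if $Z_t=F(\cdot,\mu_t)$ satisfies $\|Z\|_\sharp\le\varepsilon$. The constant $\varepsilon\le1/8$ depends only on (A) and is fixed after Lemma 5.

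### 1.3 Results

**Theorem 1 (critical and subcritical interactions).** Assume (A) and (B$_\beta$) with $\beta\le1$. There is $\eta_0>0$, depending only on $d,\beta,K_1$ and the constants in (A), such that the following hold for $\eta\le\eta_0$.

(a) For every $\mu\in\mathcal P$, equation (1.1) has a unique solution. There is a unique invariant measure $\bar\mu$. It has a bounded density and a finite Gaussian moment.

(b) For every $q\in(1,\infty)$ there are $C,\lambda>0$ such that, for all $\mu\in\mathcal P_q$ and $t\ge0$,
$$\mathbb W_q(\mu_t,\bar\mu)+1_{\{t\ge1\}}\|\mu_t-\bar\mu\|_*\le Ce^{-\lambda t}\,\mathbb W_q(\mu,\bar\mu).$$

(c) There are $C,\lambda>0$ such that, for all $\mu\in\mathcal P_2$ and $t\ge1$,
$$\mathbb W_2(\mu_t,\bar\mu)^2+\mathrm{Ent}(\mu_t|\bar\mu)\le Ce^{-2\lambda t}\min\{\mathbb W_2(\mu,\bar\mu)^2,\mathrm{Ent}(\mu|\bar\mu)\}.$$

(d) Suppose (D) also holds. If $\beta<1$, then (b) holds for $q=1$. If $\beta=1$, it holds for $q=1$ with $w=\mathbb W_1(\mu,\bar\mu)$ on the right replaced by $w\log(e+1/w)$.

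The case $\beta<1$ of (d) is the long-time statement of [HW, Theorem 2.1]. Parts (b) and (c) are new in this generality even for $k>d$. The threshold $\eta_0$ does not depend on $q$.

Let $\psi_t$ be the flow of $b$ and $\gamma_t$ the density of $N(0,tI)$. Define
$$[\mu]=\sup_{0<t\le1}\sqrt t\,\|(\mu\circ\psi_t^{-1})*\gamma_t\|_*.$$

**Theorem 2 (supercritical interactions).** Assume (A) and (B$_\beta$) with $1<\beta\le d$. There is $\eta_1>0$, with the same dependence as $\eta_0$, such that for $\eta\le\eta_1$ there is a unique tame invariant measure $\bar\mu$. If also $\eta[\mu]\le\eta_1$, there is a unique tame solution starting from $\mu$.

For $1<q<\infty$ and such $\mu\in\mathcal P_q$, with $w=\mathbb W_q(\mu,\bar\mu)$,
$$\mathbb W_q(\mu_t,\bar\mu)+1_{\{t\ge1\}}\|\mu_t-\bar\mu\|_*\le Ce^{-\lambda t}(w+w^{1/\beta}).$$
The constants do not depend on $\mu$. For $q=2$ and $t\ge1$ the same bound holds for $\mathrm{Ent}(\mu_t|\bar\mu)^{1/2}$. Under (D), $q=1$ is allowed.

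The condition on $\mu$ is scale-critical. In Example 1, Young's inequality gives $[\mu]\le C\|\mu\|_{j*}$ with $d/j=d/k-1$. In Example 2, summing over dyadic annuli gives $[\mu]\le C(1+\sup_{x,r}r^{1-\beta}\mu(B(x,r)))$.

**Theorem 3 (functional inequalities).**

(a) In Theorems 1 and 2, $\bar\mu$ satisfies the $L^r$ Poincaré inequality for every $r\in(1,\infty)$. It also satisfies Talagrand's inequality $\mathbb W_2(\nu,\bar\mu)^2\le C\,\mathrm{Ent}(\nu|\bar\mu)$.

(b) Let $d\ge2$, $j\ge2$ and $\delta\in(0,1/2)$. There are smooth $\sigma,b$ with
$$\|\sigma-\sqrt2I\|_{C_b^j}+\|b+\mathrm{id}\|_{C_b^j}\le\delta$$
such that the invariant measure $\pi$ of $dX=b(X)dt+\sigma(X)dW$ satisfies no inequality of the form
$$\pi(f^2\log f^2)\le C\pi(|\nabla f|^2)+C,\qquad f\in C_c^\infty,\ \pi(f^2)=1. \tag{1.2}$$

For small $\delta$ these coefficients satisfy conditions $(C_1)$ and $(C_2)$ of [HW], even with $R=0$. So the question in [HW, Remark 3.2] has a negative answer.

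**Proposition 4 (sharpness).** Take $b(x)=-x$, $\sigma=\sqrt2I$ and $\mathcal H$ as in Example 1.

(a) If $1\le k<d$, then for every $\eta>0$ some $F$ satisfying (B$_{d/k}$) has at least two invariant measures.

(b) If $k=d$, then for every $\eta\in(0,\eta_0]$ there are an $F$ satisfying (B$_1$), a constant $c>0$, and initial laws with $w=\mathbb W_1(\mu,\bar\mu)\downarrow0$, such that $\mathbb W_1(\mu_1,\bar\mu)\ge c\,w\log(1/w)$.

Thus both the range $k\ge d$ and the logarithm in Theorem 1(d) are optimal.

As in [HW, HWX], we compare (1.1) with the equation frozen at equilibrium. The scale-invariant norm $\|\cdot\|_\sharp$ follows Kato [Ka]. Other borrowed ideas are credited where they are used.

## 2. Tools

Constants $C,c,\lambda>0$ may change from line to line. In Sections 2–5 they depend only on the data in the assumptions other than $\eta$, and on the exponents or time horizon in the statement at hand.

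We write $q'=q/(q-1)$ and $V(x)=(1+|x|^2)^{1/2}$. Markov kernels act on measures from the right. Let $\mathcal F$ be the set of bounded Borel $f$ with $|f|\le h$ for some $h\in\mathcal H$. Then $\|m\|_*=\sup_{f\in\mathcal F}|m(f)|$.

Consider the linear equation
$$dX_t=(b+Z_t)(X_t)\,dt+\sigma(X_t)\,dW_t. \tag{2.1}$$
It is strongly well posed for bounded Borel $Z$. If $Z$ is also time-independent, let $P_t^Z$ be its semigroup. We use three known facts.

**(F1) Heat kernel bounds** [MPZ, Theorem 1.2]. If $\|Z\|_\infty\le1$ and $t\le1$, the density $p_t$ of $P_t^Z$ satisfies
$$p_t(x,y)\ge C^{-1}\gamma_{t/C}(y-\psi_tx),\qquad |\nabla_x^ip_t(x,y)|\le Ct^{-i/2}\gamma_{Ct}(y-\psi_tx),\quad i=0,1.$$
Here $C$ depends only on $d$ and on bounds for $|b(0)|$, $\mathrm{Lip}(b)$, and the ellipticity and Hölder constants of $\sigma$. The bounds in [MPZ] use the flow of a mollification of $b+Z$. That flow is within $Ct$ of $\psi_t$, so the two formulations are equivalent.

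**(F2) Dependence on the initial point** ([WR, Chapter 1]; see also [YZ] and [W, Theorems 2.2 and 2.3]). Let $\|Z\|_\infty\le1$, with time dependence allowed. For $t\le T$ and $j\ge1$,
$$\mathbb E|X_t^x-X_t^y|^j\le C|x-y|^j.$$
The transition kernel $Q_t$ from time $0$ to time $t$ satisfies
$$|\nabla Q_t\phi|\le C(Q_t|\nabla\phi|^r)^{1/r}\qquad(r>1,\ \phi\in C_c^\infty), \tag{2.2}$$
and the log-Harnack inequality $\mathrm{Ent}(\mu Q_t|\nu Q_t)\le Ct^{-1}\mathbb W_2(\mu,\nu)^2$.

**(F3) Duhamel's formula.** Let $P=P^Z$ with $\|Z\|_\infty\le1$, and let $f$ be bounded and Borel. By interior parabolic regularity, $(s,x)\mapsto P_{t-s}f(x)$ solves the backward equation in $W^{1,2}_{r,\mathrm{loc}}$ on $\{s<t\}$ for all $r<\infty$. So the Itô–Krylov formula [Kr, §2.10] applies to it. If $\nu_s$ are the marginals of a solution of (2.1) with field $Z+v_s$, where $\|v\|_\sharp<\infty$, this gives
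$$\nu_sP_{t-s}f-\nu_rP_{t-r}f=\int_r^s\nu_\tau(v_\tau\cdot\nabla P_{t-\tau}f)\,d\tau,\qquad0\le r\le s\le t. \tag{2.3}$$
The integral converges absolutely by (F1). The endpoints are reached by continuity for $f\in C_b$, and then for all $f$ by a monotone class argument.

The next lemma uses a device from [MPZ].

**Lemma 5.** There are a diffusion semigroup $G_t$ satisfying the bounds in (F1) and a constant $C_0\ge1$ such that
$$|\nabla^iP_t^Zf|\le C_0t^{-i/2}G_t|f|\qquad(\|Z\|_\infty\le1,\ t\le1,\ i=0,1). \tag{2.4}$$
For $f\in\mathcal F$, $\nu\in\mathcal P$ and $t\le1$,
$$\|\nabla^iP_t^Zf\|_\infty+\|\nabla^iG_tf\|_\infty\le Ct^{-(\beta+i)/2},\qquad \|\nu G_t\|_*\le Ct^{-1/2}[\nu]. \tag{2.5}$$
Moreover, $\|\nu G_t\|_*\le C(1\wedge t)^{-\beta/2}$ for all $t>0$. If $\beta\le1$, then $\sup_\nu[\nu]\le C$.

*Proof.* Let $G_t$ be the semigroup of $dY=b(Y)dt+\Lambda\,dW$, with $\Lambda\ge1$. The process $Y/\Lambda$ has unit noise and drift $b(\Lambda\,\cdot)/\Lambda$. So (F1) holds for it and for $P^Z$ with a common constant $C\ge1$ that does not depend on $\Lambda$. The density of $G_t$ is therefore at least $C^{-1}\gamma_{\Lambda^2t/C}(y-\psi_tx)$. Taking $\Lambda=C$ gives (2.4).

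Covering $\mathbb R^d$ by balls of radius $\sqrt t$ gives $\|h*\gamma_{at}\|_\infty\le C_at^{-\beta/2}$ for $h\in\mathcal H$, $a\ge1$ and $t\le1$. By translation invariance, convolution with a probability measure does not increase $\|\cdot\|_*$. These two facts and the semigroup property give the remaining claims. ∎

We fix $\varepsilon=1/(8C_0)$.

**Lemma 6.** Let $1<q<\infty$, $(\nu_s)_{s\in[0,T]}\subset\mathcal P_q$ and $0\le m\in L^1(0,T)$. Suppose that
$$|\nu_s\phi-\nu_r\phi|\le\int_r^sm(\tau)\|\nabla\phi\|_{L^{q'}(\nu_\tau)}d\tau\qquad(r\le s,\ \phi\in C_c^\infty).$$
Then $\mathbb W_q(\nu_0,\nu_T)\le\int_0^Tm$.

*Proof.* This is a dual form of the Benamou–Brenier bound. The hypothesis makes the curve weakly continuous. After adding an arbitrarily small constant to $m$ and changing time, we may assume $m=1$.

Taking difference quotients in time gives, for $\Phi\in C_c^\infty((0,T)\times\mathbb R^d)$,
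$$\Big|\int_0^T\nu_s(\partial_s\Phi)\,ds\Big|\le T^{1/q}\|\nabla\Phi\|_{L^{q'}(ds\,\nu_s)}.$$
By Hahn–Banach, $\partial_s\nu_s+\mathrm{div}(v_s\nu_s)=0$ for some $v$ with $\|v\|_{L^q(ds\,\nu_s)}\le T^{1/q}$. By [AGS, Theorem 8.3.1], such a curve satisfies $\mathbb W_q(\nu_0,\nu_T)\le\int_0^T\|v_s\|_{L^q(\nu_s)}ds\le T$. ∎

**Lemma 7.** In the setting of (2.3), let $1\le q<\infty$, $\nu_0\in\mathcal P_q$ and $t\le T$. Then
$$\mathbb W_q(\nu_t,\nu_0P_t)\le C\int_0^t\|v_s\|_{L^q(\nu_s)}\,ds.$$

*Proof.* For $q>1$, Hölder's inequality and (2.2) give
$$|\nu_s(v_s\cdot\nabla P_{t-s}\phi)|\le C\|v_s\|_{L^q(\nu_s)}\|\nabla\phi\|_{L^{q'}(\nu_sP_{t-s})}.$$
Apply Lemma 6 to the curve $s\mapsto\nu_sP_{t-s}$. For $q=1$, use (2.3), Kantorovich duality and the bound $\|\nabla P_s\phi\|_\infty\le C\|\nabla\phi\|_\infty$ from (F2). ∎

## 3. The frozen equation

Fix a time-independent $Z$ with $\|Z\|_\infty\le1$. Write $P_t=P_t^Z$ and let $L$ be its generator. All constants are uniform in $Z$.

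By (A), $\mathrm{tr}(\sigma\sigma^*)+2\langle b+Z,x\rangle\le C-K|x|^2$. Put $\theta_0=K/(4\|\sigma\|_\infty^2)$. For $q\ge1$ and $0<\theta\le\theta_0$,
$$LV^q\le C-cV^q,\qquad Le^{\theta|x|^2}\le\theta\Big(C-\frac K2|x|^2\Big)e^{\theta|x|^2}.$$
Applying Itô's formula to $\exp(\theta_0e^{-K(t-s)/2}|X_s|^2)$ gives
$$P_te^{\theta_0|\cdot|^2}(x)\le C\exp(\theta_0e^{-Kt/2}|x|^2). \tag{3.1}$$

By (F1), $P_1$ satisfies a minorization condition on every ball. Together with the Lyapunov inequalities, Harris' theorem [HM] gives a unique invariant measure $\pi=\pi^Z$, and
$$\pi(U)\le C,\qquad|\delta_xP_t-\pi|(U)\le Ce^{-\lambda t}U(x)\qquad\text{for }U=V^q\text{ or }U=e^{\theta|\cdot|^2}. \tag{3.2}$$

For $t\ge1$ write $P_t=P_{1/2}P_{t-1}P_{1/2}$ and apply (2.5), (3.2) and (2.4) in turn. For some $\lambda_1>0$,
$$|\nabla P_tf|\le Ce^{-2\lambda_1t}V\qquad(f\in\mathcal F,\ t\ge1). \tag{3.3}$$
Since $\pi=\pi P_1\le C_0\pi G_1$, the density of $\pi$ is bounded, and
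$$\|\pi G_t\|_*\le C\qquad(t\ge0). \tag{3.4}$$

In the next proposition $\|\cdot\|_r$ is the norm of $L^r(\pi)$.

**Proposition 8.**

(a) For $r,s\in(1,\infty)$ there is $t_0$ such that $\|P_tf-\pi f\|_s\le Ce^{-\lambda t}\|f\|_r$ for $t\ge t_0$.

(b) For $r\in(1,\infty)$ and $\phi\in C_c^\infty$, $\|\phi-\pi\phi\|_r\le C\|\nabla\phi\|_r$.

(c) For $q\in(1,\infty)$, $\mu\in\mathcal P_q$ and $t\ge0$, $\mathbb W_q(\mu P_t,\pi)\le Ce^{-\lambda t}\mathbb W_q(\mu,\pi)$. Under (D) this also holds for $q=1$.

(d) For all $\nu\in\mathcal P$, $\mathbb W_2(\nu,\pi)^2\le C\,\mathrm{Ent}(\nu|\pi)$.

*Proof of (a).* By (3.2), a fixed ball has $\pi$-mass at least $1/2$. By (F1), the density $\rho$ of $\pi=\pi P_1$ then satisfies $\rho(y)\ge ce^{-C|y|^2}$. Hence
$$\rho(y)^{-1/s}\le C\exp\big(C_1|y-\psi_1x|^2/s+C_1|x|^2/s\big),$$
with $C_1$ independent of $s\ge1$. For large $s$, the Gaussian in (F1) absorbs the first term in the exponent. Hölder's inequality thus gives $s_0>1$ such that
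$$|P_1f(x)|+|\nabla P_1f(x)|\le C\|f\|_s\,e^{C_1|x|^2/s}\qquad(s\ge s_0). \tag{3.5}$$

Fix $s_1\ge s_0\vee(C_1/\theta_0)$. Given any $s>1$, (3.1) and (3.5) provide $t_1$ with
$$|P_{t_1}f|\le C\|f\|_{s_1}e^{\theta_0|\cdot|^2/s}.$$
Now (3.2) with $\theta=\theta_0/s$ proves (a) for $r=s_1$, and so for $r\ge s_1$.

In particular, some $P_\tau$ maps $L^{s_1}$ boundedly into $L^{2s_1}$. It is also a contraction on $L^1$. By interpolation, for $1<r\le s_1$ it maps $L^r$ boundedly into $L^{\tilde r}$, where $\tilde r'/r'=(2s_1)'/s_1'<1$. Finitely many iterations map $L^r$ into $L^{s_1}$. This proves (a) for all $r>1$.

*Proof of (b).* Compare [HKR, HKMR] for $r=2$. By (a), choose $T$ with $\|P_T\phi-\pi\phi\|_r\le\frac12\|\phi-\pi\phi\|_r$ for all $\phi$. For the stationary process,
$$\phi(X_T)-P_T\phi(X_0)=\int_0^T\nabla P_{T-s}\phi(X_s)\cdot\sigma(X_s)\,dW_s.$$
Fix $r_0\in(1,r)$. By (2.2), the integrand is bounded by $CN_s^{1/r_0}$, where $N_s=P_{T-s}|\nabla\phi|^{r_0}(X_s)$ is a martingale. By the Burkholder–Davis–Gundy and Doob inequalities, the stochastic integral has $L^r$ norm at most $C\|\nabla\phi\|_r$. Thus $\|\phi-\pi\phi\|_r\le C\|\nabla\phi\|_r+\frac12\|\phi-\pi\phi\|_r$.

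*Proof of (c) for $q>1$.* Bounded times are covered by (F2), so let $t$ be large. Let $(\xi,\zeta)$ be an optimal coupling of $\mu$ and $\pi$, and put $w=\mathbb W_q(\mu,\pi)$. Let $S=\{|\xi-\zeta|\le V(\zeta)\}$, and let $\mu'$ be the law of $\xi1_S+\zeta1_{S^c}$.

On $S^c$ we have $V(\xi)+V(\zeta)\le3|\xi-\zeta|$. The standard bound $\mathbb W_q(\nu,\nu')^q\le C|\nu-\nu'|(V^q)$ and (3.2) give
$$\mathbb W_q(\mu P_t,\mu'P_t)^q\le Ce^{-\lambda t}\,\mathbb E[(V(\xi)^q+V(\zeta)^q)1_{S^c}]\le Ce^{-\lambda t}w^q. \tag{3.6}$$

On $S$, the segment from $\zeta$ to $\xi$ lies in $\{|z|\le2V(\zeta)\}$. Choose $s\ge s_0$ with $4C_1q'/s\le\theta_0$. For $\phi\in C_c^\infty$, apply (3.5) to $P_{t-1}\phi-\pi\phi$. Then use Hölder's inequality, (a) and (b):
$$|\mu'P_t\phi-\pi\phi|\le C\|P_{t-1}\phi-\pi\phi\|_s\,\mathbb E\big[|\xi-\zeta|e^{4C_1V(\zeta)^2/s}\big]\le Ce^{-\lambda t}w\|\nabla\phi\|_{q'}.$$

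As in [Pe], consider the curve $\nu_\tau=(1-\tau)\pi+\tau\mu'P_t$, $0\le\tau\le1$. Since $\nu_\tau\ge(1-\tau)\pi$, Lemma 6 applies with $m(\tau)=Ce^{-\lambda t}w(1-\tau)^{-1/q'}$. So $\mathbb W_q(\mu'P_t,\pi)\le Ce^{-\lambda t}w$. Together with (3.6), this proves the claim.

*Proof of (c) for $q=1$.* This case is known [HW, Lemma 2.3], and we include a short proof. Since $\sigma$ and $Z$ are bounded, (D) and synchronous coupling give
$$\mathbb W_1(\delta_xP_1,\delta_yP_1)\le e^{-K_2/2}|x-y|+C.$$
For some $\vartheta<1$ and $R_1$, this is at most $\vartheta|x-y|$ when $|x-y|\ge R_1$. When $|x-y|\le R_1$, (F1) shows that the two laws share a mass of at least $c$, and that every coupling of them has mean distance at most $C$. Hence, for small $\delta>0$, $P_1$ strictly contracts the transport distance with cost $1_{\{x\ne y\}}+\delta|x-y|$.

For bounded 1-Lipschitz $f$, it follows that $|P_nf(z)-P_nf(z')|\le Ce^{-\lambda n}(1+|z-z'|)$. Applying the gradient bound in (F1) to $P_nf-P_nf(\psi_1x)$ gives $|\nabla P_{n+1}f(x)|\le Ce^{-\lambda n}$. Kantorovich duality and (F2) finish the proof.

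*Proof of (d).* We use Girsanov's theorem in the spirit of [DGW]. By truncation, mollification and lower semicontinuity of $\mathbb W_2$, it suffices to treat $\nu=f\pi$ with $f$ Lipschitz and bounded between two positive constants. By (F2), $P_t$ preserves this class of densities. Choose $T$ so that the factor in (c), for $q=2$, is at most $1/2$.

Reweight the stationary process by $f(X_T)$. The new process has marginals $\nu_s=(P_{T-s}f)\pi$ and the additional bounded drift $v_s=\sigma\sigma^*\nabla\log P_{T-s}f$. Itô's formula gives
$$\frac12\int_0^T\nu_s(|\sigma^{-1}v_s|^2)\,ds=\mathrm{Ent}(\nu_T|\pi)-\mathrm{Ent}(\nu_0|\pi).$$
In particular, replacing $f$ by $P_Tf$ does not increase the entropy. Lemma 7 and (c) yield
$$\mathbb W_2(f\pi,\pi)\le C\,\mathrm{Ent}(f\pi|\pi)^{1/2}+\tfrac12\mathbb W_2((P_Tf)\pi,\pi).$$
Iterate this inequality. The remainder $2^{-n}\mathbb W_2((P_{nT}f)\pi,\pi)$ tends to zero, because $P_{nT}f\le\|f\|_\infty$. ∎

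## 4. Well-posedness and the invariant measure

At the critical exponent the drift has size $t^{-1/2}$. This is not square integrable, so Girsanov's theorem is unavailable at time zero. We use pointwise domination by $G_t$ instead.

**Lemma 9.** If $\|Z\|_\sharp\le\varepsilon$, then (2.1) has a unique weak solution for every initial law $\mu$. Its marginals $\mu_t^Z$ satisfy, for $t\le1$ and $\|Z'\|_\sharp\le\varepsilon$,
$$\mu_t^Z\le2C_0\,\mu G_t,\qquad|\mu_t^Z-\mu_t^{Z'}|\le16C_0^2\|Z-Z'\|_\sharp\,\mu G_t. \tag{4.1}$$

*Proof.* For a measurable family $m=(m_t)_{0<t\le1}$ of signed measures, define
$$(T_Zm)_t(f)=\int_0^tm_s(Z_s\cdot\nabla P^0_{t-s}f)\,ds.$$
By (2.4),
$$|(T_Zm)_t|\le C_0\|Z\|_\sharp\int_0^ts^{-1/2}(t-s)^{-1/2}\,|m_s|G_{t-s}\,ds.$$
Since $\int_0^ts^{-1/2}(t-s)^{-1/2}ds<4$, the operator $T_Z$ has norm at most $4C_0\|Z\|_\sharp\le1/2$ for each of the two norms
$$\sup_t|m_t|(\mathbb R^d)\qquad\text{and}\qquad\inf\{c:|m_t|\le c\,\mu G_t\text{ for all }t\}.$$

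By (2.3), the marginals of any solution satisfy $m=\mu P^0+T_Zm$. Using the first norm, we get $m=\sum_nT_Z^n(\mu P^0)$. Using the second norm and the identity $\mu^Z-\mu^{Z'}=(1-T_Z)^{-1}T_{Z-Z'}\mu^{Z'}$, we get (4.1).

So the marginals on $[0,1]$ are unique. Since $Z$ is bounded on $[s,\infty)$ for every $s>0$, the law of the process is unique.

For existence, solve (2.1) with the bounded fields $Z1_{\{t>1/n\}}$. The laws are tight on $C([0,1])$, because the drifts are bounded by $CV(x)+\varepsilon t^{-1/2}$. Their marginals, and those of any limit, are dominated by $2C_0\mu G_t$. Approximating $Z$ in $L^1(dt\,\mu G_t(dx))$ by bounded continuous fields, we can therefore pass to the limit in the martingale problem. After time $1$ the field is bounded, so the solution extends. ∎

From now on $\beta\in[0,d]$ is arbitrary, and we assume
$$\eta\le\eta_1,\qquad\eta[\mu]\le\eta_1. \tag{4.2}$$
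The number $\eta_1\le1$ will be decreased finitely many times, never in a way that depends on $q$. If $\beta\le1$, Lemma 5 shows that (4.2) holds for all $\mu$ once $\eta$ is small.

**Tame solutions.** By (2.5),
$$\eta\sup_{t\le1}\sqrt t\,\|\mu G_t\|_*\le C\eta_1. \tag{4.3}$$
Consider the complete metric space of Borel fields on $(0,1]\times\mathbb R^d$ with $\|Z\|_\sharp\le\varepsilon$. By (4.1) and (4.3), for small $\eta_1$ the map $Z\mapsto(F(\cdot,\mu_t^Z))_t$ is a strict contraction of this space into itself. This gives a unique tame solution on $[0,1]$.

Next, $\|\mu_1G_t\|_*\le2C_0\|\mu G_{1+t}\|_*\le C$, with $C$ independent of $\mu$. So the argument restarts at every integer time with the same constants. It gives $\|F(\cdot,\mu_t)\|_\infty\le C\eta\le\varepsilon$ for $t\ge1$. Hence there is a unique global tame solution.

Applying (4.1) from the starting time $(t-1)^+$ gives
$$\|\mu_sG_{t-s}\|_*\le C\,n(t)\quad\text{for }(t-1)^+\le s\le t,\qquad n(t):=1+1_{\{t\le1\}}\|\mu G_t\|_*. \tag{4.4}$$

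**The tame invariant measure.** Let $Z,Z'$ be time-independent and bounded by $\varepsilon$. Apply (2.3) with $\nu_s=\pi^{Z'}$ and let $t\to\infty$:
$$\pi^{Z'}f-\pi^Zf=\int_0^\infty\pi^{Z'}\big((Z'-Z)\cdot\nabla P_s^Zf\big)\,ds.$$
For $s\le1$ use (2.4) and (3.4), and for $s\ge1$ use (3.3). This gives $\|\pi^{Z'}-\pi^Z\|_*\le C\|Z'-Z\|_\infty$. Also $\|\pi^Z\|_*\le C$.

For small $\eta_1$, the map $Z\mapsto F(\cdot,\pi^Z)$ is therefore a strict contraction of $\{\|Z\|_\infty\le\varepsilon\}$ into itself. Its fixed point $\bar Z$ gives the unique tame invariant measure $\bar\mu=\pi^{\bar Z}$. Proposition 8(b) and (d) now prove Theorem 3(a).

**For $\beta\le1$, every solution is tame.** Take any solution and fix $s>0$. Then
$$N=\sup_{0<r\le1}\sqrt r\,\|\mu_{s+r}\|_*$$
is finite. Given $r\in(0,1]$, set $\tau=\frac r2(1+\eta N/\varepsilon)^{-2}$. On $[s+r-\tau,s+r]$, the interaction is bounded by $\eta N\sqrt{2/r}\le\varepsilon\tau^{-1/2}$. Lemma 9 on this interval gives
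$$\|\mu_{s+r}\|_*\le C\tau^{-\beta/2}\le C\tau^{-1/2}.$$
Hence $N\le C(1+\eta N/\varepsilon)$, and so $N\le2C$ for small $\eta$.

Taking $r=1\wedge(t/2)$ and $s=t-r$ gives $\|\mu_t\|_*\le C(1\wedge t)^{-1/2}$. So the solution is tame for small $\eta$. This proves Theorem 1(a).

## 5. Convergence to equilibrium

Let $q>1$, or let $q=1$ and assume (D). Let $\mu\in\mathcal P_q$ satisfy (4.2). We may assume $w=\mathbb W_q(\mu,\bar\mu)>0$. Define
$$\omega=\begin{cases}w,&\beta<1,\text{ or }\beta=1<q,\\ w\log(e+1/w),&\beta=q=1,\\ w+w^{1/\beta},&\beta>1.\end{cases}$$
Write $P=P^{\bar Z}$, and put
$$v_t=F(\cdot,\mu_t)-\bar Z,\qquad D(t)=\|\mu_t-\bar\mu\|_*,\qquad u(t)=\eta D(t).$$
By (B$_\beta$), (4.3) and (4.4),
$$\|v_t\|_\infty\le u(t)\le C(1\wedge t)^{-1/2}. \tag{5.1}$$

**Step 1: a Volterra inequality.** Itô's formula and (5.1) give $\mu_s(V)\le C+e^{-cs}\mu(V)$. Also $\mu(V)\le\bar\mu(V)+w$. After decreasing $\lambda_1$ if necessary,
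$$\mu_s(V)\le C+e^{-2\lambda_1s}w.$$
For $f\in\mathcal F$, (2.3) reads
$$\mu_tf-\bar\mu f=(\mu-\bar\mu)P_tf+\int_0^t\mu_s(v_s\cdot\nabla P_{t-s}f)\,ds.$$
For $t-s\le1$ use (2.4) and (4.4). For $t-s>1$ use (3.3). By (5.1), the term $e^{-2\lambda_1s}w$ contributes at most $Cw(1+t)e^{-2\lambda_1t}$. We obtain
$$D(t)\le CE(t)+Cn(t)\int_0^t\kappa(t-s)u(s)\,ds, \tag{5.2}$$
where
$$E(t)=\|(\mu-\bar\mu)P_t\|_*+we^{-\lambda_1t},\qquad\kappa(r)=(1\wedge r)^{-1/2}e^{-2\lambda_1r}.$$
The constants in (5.2) do not depend on $q$.

**Step 2: the forcing term.** For $t\ge1/4$, (2.5) gives $\|(\mu-\bar\mu)P_t\|_*\le C\,\mathbb W_1(\mu P_{t-1/4},\bar\mu)$. By Proposition 8(c), there is $\lambda\in(0,\lambda_1/2]$ with
$$E(t)\le Ce^{-2\lambda t}w\qquad(t\ge1/4). \tag{5.3}$$
We claim that
$$\int_0^\infty e^{\lambda t}\eta E(t)\,dt\le C\omega. \tag{5.4}$$
Only the interval $(0,1]$ remains to be treated. There, (2.4), (2.5) and (4.3) give
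$$\eta\|(\mu-\bar\mu)P_t\|_*\le C\min\{t^{-1/2},\,wt^{-(1+\beta)/2}\}.$$
Integrating proves (5.4), except in the case $\beta=1<q$.

In that case, take an optimal coupling $(\xi,\zeta)$ of $\mu$ and $\bar\mu$. Let $f\in\mathcal F$ with $|f|\le h\in\mathcal H$. By (F1),
$$\sup_{|z-y|\le\sqrt t}|\nabla P_tf(z)|\le Ct^{-1/2}H(y),\qquad H=(h*\gamma_{Ct})\circ\psi_t.$$
We have $\|H\|_\infty\le Ct^{-1/2}$. Since $\psi_t$ is uniformly bi-Lipschitz for $t\le1$, we also have $\|H\|_{\tilde L^1}\le C$. Hence $\bar\mu(H)\le C_0\bar\mu G_1H\le C$, and so $\|H\|_{L^{q'}(\bar\mu)}\le Ct^{-1/(2q)}$.

Use this gradient bound when $|\xi-\zeta|\le\sqrt t$, and use $\|P_tf\|_\infty\le Ct^{-1/2}$ otherwise. Then
$$\|(\mu-\bar\mu)P_t\|_*\le Cw\,t^{-\frac12-\frac1{2q}}+Ct^{-1/2}\,\mathbb P(|\xi-\zeta|>\sqrt t).$$
The first term is integrable because $q>1$. The integral of the second is at most $2C\,\mathbb E|\xi-\zeta|\le2Cw$. This proves (5.4).

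**Step 3: closing the estimate.** Put $\varrho=\min\{1,w^{1/(\beta\vee1)}\}$, so that $\varrho\le\omega$. By (2.5) and (3.4),
$$\|\mu G_t\|_*\le C+Cwt^{-(1+\beta)/2}\le C+C\varrho/t\qquad(\varrho^2<t\le1).$$
Using (4.3) for $t\le\varrho^2$, we get
$$\eta\,n(t)\le C\eta_1\big(1+1_{\{t\le1\}}\min\{t^{-1/2},\varrho/t\}\big).$$
Splitting at $t=2s$ gives
$$\int_s^\infty\frac{\min\{t^{-1/2},\varrho/t\}}{\sqrt{t-s}}\,dt\le2+\sqrt2\int_s^\infty\min\{t^{-1},\varrho t^{-3/2}\}\,dt\le C\Big(1+\log^+\frac{\varrho^2}s\Big).$$

Let $J_T=\int_0^Te^{\lambda t}u(t)dt$, which is finite by (5.1). Multiply (5.2) by $\eta e^{\lambda t}$ and integrate:
$$J_T\le C\omega+C'\eta_1\int_0^Te^{\lambda s}u(s)\Big(1+\log^+\frac{\varrho^2}s\Big)ds.$$
Since $\lambda\le\lambda_1/2$, the constant $C'$ does not depend on $q$. By (5.1), the logarithmic term is at most
$$C\int_0^{\varrho^2}s^{-1/2}\log(\varrho^2/s)\,ds=4C\varrho.$$
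Choose $\eta_1\le1/(2C')$ and let $T\to\infty$. Then
$$\int_0^\infty e^{\lambda t}u(t)\,dt\le C\omega. \tag{5.5}$$

**Step 4: the $*$-distance.** For $t\ge1/4$ we have $n(t)\le C$, so
$$D(t)\le Ce^{-\lambda t}w+C\int_0^t\kappa(t-s)u(s)\,ds. \tag{5.6}$$
Let $t\ge1/2$. By (5.5), the part $s\le1/4$ of the integral is at most $Ce^{-\lambda t}\omega$. In the remaining part, use $u\le D$ and insert (5.6) once more. Since $\kappa*\kappa(r)\le Ce^{-\lambda r}$, another use of (5.5) gives
$$D(t)\le Ce^{-\lambda t}\omega\qquad(t\ge1/2). \tag{5.7}$$

**Step 5: the Wasserstein distance.** Choose $T$ so that the factor in Proposition 8(c) is at most $1/2$. By Lemma 7 and (5.5), for $t\ge0$ and $0\le r\le T$,
$$\mathbb W_q(\mu_{t+r},\bar\mu)\le\mathbb W_q(\mu_tP_r,\bar\mu)+Ce^{-\lambda t}\omega.$$
Iterate with $r=T$, and use $r<T$ for intermediate times. After decreasing $\lambda$,
$$\mathbb W_q(\mu_t,\bar\mu)\le Ce^{-\lambda t}\omega\qquad(t\ge0). \tag{5.8}$$

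**Step 6: entropy.** Let $q=2$ and $t\ge1$. Let $Q$ be the transition kernel of (2.1) on $[t-\frac12,t]$ with $Z_s=F(\cdot,\mu_s)$. This field is bounded by $1$, and $\mu_t=\mu_{t-1/2}Q$. By (F2),
$$\mathrm{Ent}(\mu_t|\bar\mu Q)\le C\,\mathbb W_2(\mu_{t-1/2},\bar\mu)^2.$$
Put $g=d(\bar\mu Q)/d\bar\mu$. Girsanov's theorem, relative to the stationary frozen process, and Jensen's inequality give
$$\log\bar\mu(g^2)\le\|\sigma^{-1}\|_\infty^2\int_{t-1/2}^tu(s)^2\,ds.$$
The variational inequality for entropy gives
$$\mathrm{Ent}(\mu_t|\bar\mu)=\mathrm{Ent}(\mu_t|\bar\mu Q)+\mu_t(\log g)\le2\,\mathrm{Ent}(\mu_t|\bar\mu Q)+\log\bar\mu(g^2).$$
By (5.7) and (5.8), the right side is at most $Ce^{-2\lambda t}\omega^2$. Finally, $w^2\le C\,\mathrm{Ent}(\mu|\bar\mu)$ by Proposition 8(d).

This completes the proofs of Theorems 1 and 2. ∎

## 6. Failure of the log-Sobolev inequality

We prove Theorem 3(b). The plan is to build an invariant density $e^{-H}$ for which $|\nabla H|^2/H$ is arbitrarily small on some distant unit balls.

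Let $O=B(e_1,1/4)$ be the open ball, and consider the open set
$$\Omega=\{(x,\xi):\ \big|x\cdot\xi-|\xi|^2\big|<\delta|\xi|^2\}.$$
Call $U\in C^\infty(\mathbb R^d)$ *good* if:

- $U-|x|^2/2$ has compact support in $O$;
- $U(e_1)=1/2$;
- $(x,\nabla U(x))\in\Omega$ for all $x\in O$.

The function $|x|^2/2$ is good. A good function increases along rays from the origin, so $U\ge9/32$ on $O$.

**Step 1: there are good $U$ with $|\nabla U(e_1)|$ arbitrarily small.** This is an elementary flexibility argument of the kind used in convex integration. The set
$$S=\{\xi\ne0:\ e_1\cdot\xi=|\xi|^2\}$$
is a sphere with the origin removed. It contains $e_1$ and accumulates at $0$. It is path connected because $d\ge2$.

Let $\Gamma\subset S$ be a compact path from $e_1$ to a given point of $S$. By compactness there is $\alpha\in(0,1/4)$ such that $(x,\xi)\in\Omega$ whenever $|x-e_1|\le\alpha$ and $\mathrm{dist}(\xi,\Gamma)\le2\alpha$. Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near $0$.

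Suppose $U$ is good and $\nabla U(e_1)=\xi_0\in\Gamma$. For $\xi_1\in\Gamma$ set
$$\tilde U(x)=U(x)+(\xi_1-\xi_0)\cdot(x-e_1)\,\chi\Big(\frac{x-e_1}r\Big).$$
Then $\tilde U(e_1)=1/2$ and $\nabla\tilde U(e_1)=\xi_1$. Also $|\nabla\tilde U-\nabla U|\le C_\chi|\xi_1-\xi_0|$, with $C_\chi$ independent of $r$.

Choose $r\le\alpha$ so small that $|\nabla U-\xi_0|\le\alpha$ on $B(e_1,r)$. Then $\tilde U$ is good whenever $|\xi_1-\xi_0|\le\alpha/C_\chi$. This step size does not depend on $U$, so finitely many steps reach the end of $\Gamma$.

**Step 2: the diffusion.** For good $U$, define on $O$
$$a_U=\frac{x\cdot\nabla U}{|\nabla U|^2},\qquad M_U=a_UI+\frac{x\otimes\nabla U-\nabla U\otimes x}{|\nabla U|^2}.$$
These are smooth, $|a_U-1|<\delta$, and $M_U\nabla U=x$. Near $\partial O$ we have $M_U=I$.

Choose good $U_n$ with $|\nabla U_n(e_1)|\le1/n$. Choose large radii with $R_{n+1}\ge2R_n$, so that the balls $R_nO$ are disjoint. On $R_nO$ put
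$$H(x)=R_n^2U_n(x/R_n),\qquad a(x)=a_{U_n}(x/R_n),\qquad M(x)=M_{U_n}(x/R_n).$$
Elsewhere put $H=|x|^2/2$, $a=1$ and $M=I$. These functions are smooth, $H\ge\frac9{50}|x|^2$, and $M\nabla H=x$. Define
$$\sigma=\sqrt{2a}\,I,\qquad b_i=-x_i+\sum_l\partial_lM_{il}.$$

Take each $R_n$ large enough in terms of $U_n$. Then all derivatives of $M$ of orders $1,\dots,j+1$ are bounded by $\delta$. So $\|\sigma-\sqrt2I\|_{C_b^j}+\|b+\mathrm{id}\|_{C_b^j}\le C_{d,j}\delta$, which suffices because $\delta$ can be taken arbitrarily small.

We have $b_ie^{-H}=\sum_l\partial_l(M_{il}e^{-H})$, and $M-aI$ is antisymmetric. Therefore
$$\mathrm{div}(be^{-H})=\Delta(ae^{-H}).$$
Thus $\pi=\mathcal Z^{-1}e^{-H}dx$, with $\mathcal Z=\int e^{-H}$, solves the stationary Fokker–Planck equation. The coefficients are Lipschitz, so $\pi$ is invariant by Echeverría's theorem [EK, Theorem 4.9.17]. It is the only invariant measure, by Section 3.

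**Step 3: test functions.** When choosing $R_n$, we may also require
$$H\ge R_n^2/4\quad\text{and}\quad|\nabla H|\le2R_n/n\qquad\text{on }B(R_ne_1,1).$$
Fix $\phi\in C_c^\infty(B(0,1))$ with $\int\phi^2=1$, and let $f_n=\mathcal Z^{1/2}\phi(\cdot-R_ne_1)e^{H/2}$. Then $\pi(f_n^2)=1$, and
$$\pi(f_n^2\log f_n^2)\ge\frac{R_n^2}4+\log\mathcal Z+\int\phi^2\log\phi^2,\qquad\pi(|\nabla f_n|^2)\le2\int|\nabla\phi|^2+\frac{2R_n^2}{n^2}.$$
Letting $n\to\infty$ shows that (1.2) fails for every $C$. ∎

## 7. Proof of Proposition 4

**(a)** It suffices to treat small $\eta$. Choose $\alpha\in(1,d/k)$ and $h=c|x|^{-\alpha}1_{\{|x|\le1\}}$ with $\|h\|_{L^k}=1$. The field
$$F(x,\mu)=-\eta\,\mu(h)\,\frac x{|x|}1_{\{x\ne0\}}$$
satisfies (B$_{d/k}$). For $A\ge0$, the measure $\pi_A\propto e^{-|x|^2/2-A|x|}dx$ belongs to $\mathcal P_*$. It is invariant whenever $\eta\pi_A(h)=A$.

The continuous function $A\mapsto\eta\pi_A(h)-A$ is positive at $0$, and negative at $1$ for small $\eta$. By scaling, $\pi_A(h)\sim c'A^\alpha$ as $A\to\infty$, so the function is positive for large $A$. Hence it has at least two zeros.

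**(b)** Let $\gamma=N(0,I)$ and $c_0=|B(0,1)|^{-1/d}$, so that $\|\mu\|_*\ge c_0$ for all $\mu$. Then
$$F(x,\mu)=\eta\min\{\|\mu-\gamma\|_*,c_0\}\,e_1$$
satisfies (B$_1$), and $\bar\mu=\gamma$.

Fix a nonzero $\chi\ge0$ in $C_c^\infty(B(0,1))$ with $|\nabla\chi|\le\inf_{B(0,1)}\gamma_1$. For $r\in(0,1)$ let $\mu=\gamma+(\partial_1\chi)(x/r)\,dx$. This is a probability measure, and
$$(\mu-\gamma)(f)=-r\int\chi(x/r)\,\partial_1f(x)\,dx.$$
So $w=\mathbb W_1(\mu,\gamma)=r^{d+1}\int\chi$.

Let $P_t$ be the Ornstein–Uhlenbeck semigroup. Put $f_t(y)=t^{-1/2}\phi(y/\sqrt t)$, where $\phi(y)=c\,y_1e^{-|y|^2/2}$ has $L^d$ norm one. Then $\|f_t\|_{L^d}=1$. For $t\le1$,
$$P_tf_t(x)=t^{-1/2}(\phi*\gamma_\tau)(e^{-t}x/\sqrt t),\qquad\tau=(1-e^{-2t})/t\in[1/2,2].$$
The function $\phi*\gamma_\tau(z)$ is a positive multiple of $z_1e^{-|z|^2/(2+2\tau)}$. Hence $\partial_1P_tf_t\ge c/t$ on $B(0,\sqrt t)$, and
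$$\|\mu P_t-\gamma\|_*\ge cw/t\qquad(r^2\le t\le1).$$
Decrease $c$, independently of $r$, so that $cw/r^2\le c_0$.

The law $\mu_t$ is $\mu P_t$ translated by $m_te_1$, where $m_t=\int_0^te^{s-t}|F(0,\mu_s)|ds$. For $t\le1$ we have $m_t\le e\,m_1$. Translating $\gamma$ by $m_te_1$ changes it by at most $Cm_t$ in $\|\cdot\|_*$. Therefore $|F(0,\mu_t)|\ge\eta(cw/t-Cm_1)$ on $[r^2,1]$, and so
$$m_1\ge e^{-1}\eta\big(2cw\log(1/r)-Cm_1\big).$$
Thus $m_1\ge c_\eta w\log(1/r)$. Comparing means gives $\mathbb W_1(\mu_1,\gamma)\ge m_1-w$. Letting $r\to0$ proves the claim. ∎

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[CRS] A. Chodron de Courcel, M. Rosenzweig, S. Serfaty, Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows, arXiv:2304.05315.

[CRT] N. Cazacu, A. Richard, M. Tomašević, Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates, arXiv:2610.15852.

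[DGW] H. Djellout, A. Guillin, L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, *Ann. Probab.* 32 (2004).

[EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[GW] T. Gallay, C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier–Stokes equation, *Comm. Math. Phys.* 255 (2005).

[HKMR] X. Huang, E. Kopfer, P. Monmarché, P. Ren, Uniform hypercontractivity and log-Sobolev inequality and applications for non-equilibrium kinetic system, arXiv:2507.02518.

[HKR] X. Huang, E. Kopfer, P. Ren, Log-Sobolev inequalities and exponential ergodicity for non-degenerate and degenerate McKean–Vlasov SDEs, arXiv:2501.16092.

[HM] M. Hairer, J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011).

[HRW1] X. Huang, P. Ren, F.-Y. Wang, Entropy-cost inequalities for McKean–Vlasov SDEs with singular interactions, arXiv:2505.19787.

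[HRW2] X. Huang, P. Ren, F.-Y. Wang, McKean–Vlasov SDEs with local distributional interactions: well-posedness and entropy-cost estimates, arXiv:2602.10841.

[HW] X. Huang, F.-Y. Wang, Exponential ergodicity for McKean–Vlasov SDEs with singular interactions, arXiv:2508.13924.

[HWX] S. Hua, T. Wang, L. Xie, Long-time behavior of McKean–Vlasov stochastic systems with singular coefficients, arXiv:2609.27267.

[Ka] T. Kato, Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions, *Math. Z.* 187 (1984).

[Kr] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[Mo] P. Monmarché, Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity, arXiv:2603.00773.

[MPZ] S. Menozzi, A. Pesce, X. Zhang, Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift, *J. Differential Equations* 272 (2021).

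[MRW] P. Monmarché, Z. Ren, S. Wang, Time-uniform log-Sobolev inequalities and applications to propagation of chaos, arXiv:2401.07966.

[MW] P. Monmarché, S. Wang, Logarithmic Sobolev inequalities for non-equilibrium steady states, arXiv:2309.07858.

[Pe] R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, *ESAIM Control Optim. Calc. Var.* 24 (2018).

[W] F.-Y. Wang, Distribution dependent reflecting stochastic differential equations, arXiv:2106.12737.

[WR] F.-Y. Wang, P. Ren, *Distribution Dependent Stochastic Differential Equations*, World Scientific, 2025.

[YZ] C. Yuan, S.-Q. Zhang, A Zvonkin's transformation for stochastic differential equations with singular drift and related applications, arXiv:1910.05903.
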